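\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{fact}{Fact}[section]
\newenvironment{proof}
{\par\noindent{\bf Proof:} }{\hspace*{\fill}$\Box$\bigskip\par}

\begin{document}

\title{{\bf A Short Proof That Asynchronous Agents\\ Can Meet at Polynomial Cost}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two agents with distinct labels are placed in an anonymous graph about which they know nothing. Each chooses its own route, an adversary decides how fast it advances, and their goal is to be at the same point at the same time. Dieudonn\'e, Pelc and Villain proved that this can be achieved deterministically, with a number of edge traversals polynomial in the size of the graph and in the length of the smaller label.

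We give a short proof of their theorem by means of a new algorithm. An agent alternates between two trajectories, and its label only determines how many times the first one is repeated. A single induction shows that agents which have not met must alternate in step, and this becomes impossible at a bit where their labels differ. As in the original proof, the only outside result used is graph exploration at polynomial cost by one agent that knows a bound on the size.

\bigskip
\noindent{\bf keywords:} rendezvous, asynchronous mobile agents, anonymous graph, deterministic algorithm
\end{abstract}

\section{Introduction}

\noindent{\bf The background.}
In the {\em rendezvous} problem, two mobile agents must find each other in a network. If they move in synchronous rounds, their labels can be used to arrange that, sooner or later, one of them waits while the other explores. Asynchronous agents cannot wait for a measured period, since the timing of their moves belongs to an adversary. Their routes must therefore force a meeting under every timing. Dieudonn\'e, Pelc and Villain \cite{DPV} showed that routes of polynomial length suffice, even when the agents have no information about the network. Their construction has eight families of trajectories. Its analysis takes five synchronization lemmas, the last of which proves four properties simultaneously, and ends with a further division into four cases.

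\medskip
\noindent{\bf Our results.}
We give a simpler proof of the main result of \cite{DPV}, in the same model: there is a deterministic rendezvous algorithm for arbitrary unknown graphs whose cost is polynomial in the number $n$ of nodes and in the length $\ell$ of the smaller label (Theorem~\ref{main}). We do this by replacing the algorithm of \cite{DPV} with one that has two families of trajectories and needs one synchronization lemma.

Two changes account for the simplification. First, our agents increase their guess of the unknown parameters so quickly that everything done under earlier guesses is short compared with the current one. The proof then concerns one guess, common to both agents, whereas \cite{DPV} has to compare agents that use different guesses. Second, we need no special trajectories for breaking symmetry. The bits of a label are written in the repetition counts of the trajectory that already serves to synchronize the agents.

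The cost does not suffer. If exploration costs a polynomial of degree $d$, our bound is $O((n^d+\ell)^{25/4})$, while the estimates in \cite{DPV} add up to a bound of order $(n+\ell)^{7d+5}$.

\medskip
\noindent{\bf The model.}
A {\em graph} is finite, simple, undirected and connected, and its {\em size} is its number of nodes. The nodes have no names. At a node of degree $\delta$, the incident edges carry local {\em port numbers} $0,\dots,\delta-1$. We view edges as segments that intersect only at common endpoints, and agents as points on them.

The two agents start at different nodes, so $n\ge2$. They have different positive integer labels and run the same deterministic algorithm, whose only input is the agent's own label. The {\em length} of a label is its number of binary digits. An agent sees the degree of its current node and the port by which it arrived. It has unlimited memory and leaves no marks.

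By choosing ports, an agent determines its {\em route}, which is a sequence of edge traversals, called {\em moves}. For each agent, the adversary chooses times $0=t_0<t_1<\cdots$, and the $j$th move occupies the interval $[t_{j-1},t_j]$. In this interval the agent goes from one end of the edge to the other by any continuous motion within the edge that the adversary likes, including stops and reversals. A late start is a stop at the beginning of the first move. The adversary may even let a move last forever. The agents {\em meet} when they occupy the same point, which may lie inside an edge. The {\em cost} is the number of moves the two make up to that time.

\medskip
\noindent{\bf Related work.}
Deterministic rendezvous is surveyed in \cite{Pe}. For synchronous agents, polynomial algorithms were given, e.g., in \cite{DFKP,TSZ}. The asynchronous model comes from \cite{DGKKPV}, where rendezvous in arbitrary graphs was achieved with a known bound on the size. An algorithm needing no such bound appeared in \cite{CLP}. Both have exponential cost, and the question of polynomial cost, raised in \cite{CLP}, was settled in \cite{DPV}. We know of no other proof of that result. Pairs of routes that force a meeting were characterized in \cite{BBC}, and a lower bound $\Omega(n^4)$ on the cost was recently given in \cite{Pat}.

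The work closest to ours is \cite{DPV}, and we owe to it the principle that one agent can push the other along its route. Our tour is its trajectory $X$, and our sweep is a reduced form of its trajectory $Y$. Both ways of forcing a meeting in Lemma~\ref{meet}, and their use in alternation, also come from there; we prove them from scratch. Breaking symmetry by a repetition count appears in the exponential algorithm described at the start of \cite[Section~3]{DPV}, where one count encodes the whole label. Phases that test growing guesses, with the agents synchronized first on the phase and then on each bit, were used by Bouchard et al.\ \cite{BBDDP} in the infinite grid.

\section{Preliminaries}

A {\em trajectory} is a sequence $W=(w_0,\dots,w_s)$ of nodes in which consecutive terms are adjacent. Its number of moves is $|W|=s$. We write $\overline{W}$ for its reverse, $WW'$ for concatenation, and $W^r$ for $r$ consecutive copies of a closed trajectory $W$. An agent can always retrace its moves, as it knows its ports of entry.

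We use Reingold's construction of universal exploration sequences, in the following standard form (cf.\ \cite{Pe,TSZ}).

\begin{fact}[\cite{Re}]\label{uxs}
Given a positive integer $m$, one can compute a sequence of integers $x_1,x_2,\dots$ of length polynomial in $m$ with the following property. Suppose that an agent leaves its starting node by port $0$ and, when its $j$th move enters a node of degree $\delta$ by port $p$, continues by port $(p+x_j)\bmod\delta$, until the sequence is exhausted. Then, in every graph of size at most $m$ and from every starting node, it visits all nodes.
\end{fact}

At each node of this walk, insert a trip out and back through every port numbered less than $m$. Let $R(m,v)$ be the trajectory so obtained from the starting node $v$. In a given graph it depends only on $m$ and $v$, and if $m\ge n$ it traverses every edge. Whatever the size of the graph, $1\le|R(m,v)|\le P(m)$ for a fixed polynomial $P$, which we take nonconstant and with nonnegative integer coefficients.

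A {\em part} of a route is a block of consecutive moves. An agent is {\em in} a part from the instant it begins the first of these moves until the instant it completes the last one, both included.

\section{The rendezvous algorithm}

The algorithm plays two trajectories against each other. A {\em tour} explores the graph and returns the way it came. A {\em sweep} makes a tour from every node. An agent that repeats its tour many times forces the other to make many moves, and so drives it out of a sweep. An agent that makes a sweep catches anyone who keeps repeating a tour, and so drives the other out of such a repetition, however long it is. Agents that alternate between the two activities must therefore do so in step. They cannot keep this up if one of them repeats its tour far more often than the other.

\subsection{Formulation of the algorithm}

Let $k\ge 2P(1)+2$ be an integer and let $v$ be a node.

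\begin{definition}
The {\em tour} $T(k,v)$ is $R(m,v)\overline{R(m,v)}$, where $m$ is the largest positive integer with $2P(m)+2\le k$.
\end{definition}

\begin{definition}
Let $T(k,v)=(v_0,\dots,v_s)$. The {\em sweep} $S(k,v)$ is
$$T(k,v_0)\,(v_0,v_1)\,T(k,v_1)\,(v_1,v_2)\cdots T(k,v_{s-1})\,(v_{s-1},v_s).$$
\end{definition}

Both trajectories begin and end at $v$, and
\begin{equation}\label{len}
|T(k,v)|\le k-2,\qquad |S(k,v)|\le(k-2)(k-1)<k^2 .
\end{equation}
Call $k$ {\em large} if $k\ge 2P(n)+2$. For large $k$, every tour traverses all edges, and hence every sweep contains the tour $T(k,u)$ of every node $u$.

\begin{center}
\fbox{\begin{minipage}{13.5cm}
{\bf Algorithm Tour-and-Sweep}, for an agent with label $L$ and starting node $v$.\\
The execution stops when the agents meet.

\medskip
$k:=2P(1)+2$\\
{\bf repeat}\\
\hspace*{0.6cm}write $\min(L,2^k)-1$ with exactly $k$ binary digits, as $b_1\dots b_k$\\
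\hspace*{0.6cm}$r_0:=k^4$\\
\hspace*{0.6cm}{\bf for} $i:=1$ {\bf to} $k$ {\bf do} \ {\bf if} $b_i=0$ {\bf then} $r_i:=k^2$ {\bf else} $r_i:=k^3$\\
\hspace*{0.6cm}{\bf for} $i:=0$ {\bf to} $k$ {\bf do} \ follow $T(k,v)^{r_i}\,S(k,v)$\\
\hspace*{0.6cm}$k:=\lceil 2k^{5/4}\rceil$
\end{minipage}}
\end{center}

The iteration of the repeat loop with parameter $k$ is {\em phase $k$}. Both agents go through the same sequence of parameters. Within a phase, we call $T(k,v)^{r_i}$ {\em run $i$}, and the sweep that follows it {\em sweep $i$}. Run $0$ serves to push the other agent through all earlier phases, and runs $1,\dots,k$ carry the label.

\subsection{Proof of correctness and cost analysis}

We first count the moves.

\begin{lemma}\label{count}
An agent makes at most $k^4$ moves before phase $k$, and at most $4k^5$ moves up to the end of this phase.
\end{lemma}

\begin{proof}
We use induction on the phases. No move precedes the first one. Suppose that at most $k^4$ moves precede phase $k$. By (\ref{len}), run $0$ has at most $k^4\cdot k$ moves, the other runs together at most $k\cdot k^3\cdot k$, and the sweeps at most $(k+1)k^2$. Each of these four numbers is at most $k^5$. Finally, the next parameter $k'$ satisfies $(k')^4\ge16k^5>4k^5$.
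\end{proof}

The next lemma gives the two ways of forcing a meeting.

\begin{lemma}\label{meet}
Let $k$ be large, and consider tours, runs and sweeps with parameter $k$. Agents $a$ and $b$ meet during a time interval $I$ in each of the following situations.
\begin{enumerate}
\item[(i)] Agent $a$ makes $r$ complete tours within $I$, while throughout $I$ agent $b$ is in a part of its route that has at most $r$ moves.
\item[(ii)] Agent $a$ makes a complete sweep within $I$, while throughout $I$ agent $b$ is in one run.
\end{enumerate}
\end{lemma}

\begin{proof}
For a trajectory $W=(w_0,\dots,w_s)$, let $w$ be the map on $[0,s]$ that sends each $[j-1,j]$ linearly onto the edge from $w_{j-1}$ to $w_j$. Suppose that $a$ follows all of $W$ during an interval $J$, and that throughout $J$ agent $b$ is in a part of the form $W$, $\overline{W}$ or $(W\overline{W})^q$. On $J$, the positions of $a$ and $b$ can be written as $w(\alpha(t))$ and $w(\beta(t))$, with $\alpha,\beta:J\to[0,s]$ continuous: during a move corresponding to the $j$th edge of $W$, take the value in $[j-1,j]$. As $\alpha$ goes from $0$ to $s$, the difference $\alpha-\beta$ is nonpositive at the start of $J$ and nonnegative at its end. Hence it vanishes at some time, and the agents meet. It remains to find such a $W$ in each situation.

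(i) At most $r-1$ instants separate consecutive moves in the part followed by $b$. So one of the $r$ tours has none of these instants in the interior of its time interval, and during that tour $b$ is in a single move. The tour traverses the edge of this move. Take that traversal as $W$.

(ii) The run of $b$ repeats $T(k,u)=R(m,u)\overline{R(m,u)}$, where $u$ is the starting node of $b$. The sweep of $a$ contains $T(k,u)$. Take $W=R(m,u)$.
\end{proof}

Applying (i) and (ii) in turn keeps the agents in step.

\begin{lemma}\label{sync}
Let $k$ be large. Suppose that some agent completes phase $k$, and that no meeting has occurred by the first time this happens. For $0\le i\le k$, let $\tau_i$ be the first time at which an agent completes sweep $i$ of this phase. Then at time $\tau_i$ each agent is in its sweep $i$ of phase $k$.
\end{lemma}

\begin{proof}
Give the name {\em sweep $-1$} to the whole part of a route that precedes phase $k$, and put $\tau_{-1}=0$. This part is nonempty, because $n\ge2$ and so the first parameter is not large. The assertion thus holds for $i=-1$, and we proceed by induction.

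Let $i\ge0$. Let $a$ be an agent that completes sweep $i$ at time $\tau_i$, let $\sigma$ be the time at which it begins this sweep, and let $b$ be the other agent. At time $\tau_{i-1}$ both agents are in their sweep $i-1$. Hence $a$ makes all the tours of its run $i$ within $[\tau_{i-1},\sigma]$. There are at least as many of these tours as there are moves in sweep $i-1$ of $b$: for $i=0$ there are $k^4$ tours and Lemma~\ref{count} applies, and for $i\ge1$ there are at least $k^2$ tours and (\ref{len}) applies. By Lemma~\ref{meet}(i), agent $b$ has completed its sweep $i-1$ by time $\sigma$.

If $b$ had not begun its sweep $i$ by time $\tau_i$, it would be in its run $i$ throughout $[\sigma,\tau_i]$, while $a$ makes a complete sweep. Lemma~\ref{meet}(ii) excludes this. So $b$ begins its sweep $i$ by time $\tau_i$, and by the definition of $\tau_i$ it does not complete it earlier than $\tau_i$.
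\end{proof}

\begin{theorem}\label{main}
Let two agents with distinct labels run Algorithm Tour-and-Sweep in a graph of size $n$, and let $\ell$ be the length of the smaller label. Whatever the adversary does, they have met by the time either of them completes
$$\Pi(n,\ell)=1000\,(2P(n)+\ell+2)^7$$
moves. The function $\Pi$ is a polynomial, non-decreasing in each variable, and the cost is at most $2\Pi(n,\ell)$. The bound also holds with the exponent $25/4$ in place of $7$.
\end{theorem}

\begin{proof}
Put $N=2P(n)+\ell+2$, and let $k$ be the first phase parameter with $k\ge N$. It is large, and it has a predecessor smaller than $N$, so $k\le3N^{5/4}$. By Lemma~\ref{count}, an agent completes phase $k$ within $4k^5\le972N^{25/4}$ moves. It therefore suffices to show that the agents meet by the first time one of them completes phase $k$. Suppose that they do not.

Let $L_1<L_2$ be the labels. Since $L_1<2^\ell\le2^k$, we have $\min(L_1,2^k)<\min(L_2,2^k)$. Thus for some $i\in\{1,\dots,k\}$, one agent $a$ has $r_i=k^3$ in phase $k$, and the other agent $b$ has $r_i=k^2$.

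By Lemma~\ref{sync}, both agents are in their sweep $i-1$ at time $\tau_{i-1}$ and in their sweep $i$ at time $\tau_i$. Hence $a$ makes $k^3$ complete tours within $[\tau_{i-1},\tau_i]$. Throughout this interval, $b$ is in the part formed by its sweep $i-1$, its run $i$ and its sweep $i$. By (\ref{len}), this part has at most
$$k^2+k^2(k-2)+k^2=k^3$$
moves. By Lemma~\ref{meet}(i) the agents meet in this interval, a contradiction.
\end{proof}

\section{Conclusion}

Two trajectories and one induction are enough to obtain asynchronous rendezvous at a cost polynomial in the size of the graph and in the length of the smaller label. In \cite[Section~4]{DPV}, rendezvous with this guarantee is the subroutine from which team size, leader election, perfect renaming and gossiping are derived. We have not tried to simplify those reductions.

Our bound remains far above the lower bound $\Omega(n^4)$ of \cite{Pat}. One source of loss is Lemma~\ref{meet}(i), where an entire exploration is spent to push the other agent by a single move. It would be interesting to know whether this is inherent, or whether asynchronous rendezvous can be made almost as cheap as exploration.

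\end{document}
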